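\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}

\begin{document}
\title[The $L_p$ dual Minkowski problem with even data]{Symmetry and uniqueness of solutions for the\\ $L_p$ dual Minkowski problem with even data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wan classified the solutions of the planar $L_p$ dual Minkowski problem with constant data. We study the equation
\[
h^{1-p}(h^2+|\nabla h|^2)^{\frac{q-n}{2}}\det(\nabla^2h+hI)=f\quad\text{on}\ \Sn
\]
in every dimension and for arbitrary even $f$, with no symmetry assumption on the solution. We determine when the solution is unique for all such $f$, for every $(p,q)$ outside the half-strip $0\le p\le1$, $q\ge n$. In particular, for $p<q<n$ this happens if and only if $p\ge1$. In that range every weak solution inherits every orthogonal symmetry of the given measure. For $p<1$ the symmetry breaks, however close $q$ is to $n$. The proofs use Minkowski's inequality on the intersections of the solution with balls, and bifurcation from bodies close to double cones.
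\end{abstract}

\maketitle

\section{Introduction}

A Minkowski type problem asks which measures on the sphere arise from convex bodies, and to what extent the measure determines the body. The $L_p$ dual Minkowski problem of Lutwak, Yang and Zhang \cite{LYZ18} contains both the $L_p$ Minkowski problem ($q=n$) of Lutwak \cite{Lut93} and the dual Minkowski problem ($p=0$) of Huang, Lutwak, Yang and Zhang \cite{HLYZ16}. For a measure with positive smooth density $f$ it is the Monge--Amp\`ere equation
\begin{equation}\label{1.1}
h^{1-p}(h^2+|\nabla h|^2)^{\frac{q-n}{2}}\det(\nabla^2h+hI)=f\quad\text{on}\ \Sn,\qquad n\ge2.
\end{equation}
A \emph{solution} is a positive smooth function $h$ with $\nabla^2h+hI>0$ satisfying Eq.(\ref{1.1}). It is the support function of a convex body, which is origin-symmetric exactly when $h$ is even.

When $q<p$ the maximum principle gives uniqueness, and when $q=p$ it gives uniqueness up to scaling \cite{HZ18,CL21}. When $p<q$ the problem is delicate even for $f=1$. Building on Andrews \cite{And03}, Li and Wan \cite{LW} studied the planar isotropic problem for all $(p,q)$, and the exact count of solutions was completed by Tao \cite{Tao26}. We recall one part of the answer.

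\begin{thm}[\cite{LW}]\label{Thm1.1}
Let $n=2$, $f=1$, $-2\le p<q\le2$ and $(p,q)\ne(1,2),(-2,-1),(-2,2)$. Then Eq.(\ref{1.1}) has a non-constant solution if and only if $q-p<1$, $q>2p$ and $2q>p$.
\end{thm}

In higher dimensions, the solution for $f=1$ is constant when $q=n$ and $-n<p<1$, by Brendle--Choi--Daskalopoulos \cite{BCD17}, and when $1<p<q\le n$, by Chen--Li \cite{CL21}. The case $(p,q)=(0,n)$ is Firey's conjecture \cite{Fir74}. Its difficulty is that the solution is not assumed to be symmetric.

For non-constant $f$, the uniqueness results with $p<q$ and $q\ne n$ that we know of restrict either the data to be nearly constant or the class of solutions. Sadovsky--Zhang \cite{SZ25} proved the Brunn--Minkowski inequality for dual quermassintegrals of origin-symmetric bodies when $0<q\le n$. Xiong--Yang \cite{XY26} proved uniqueness of origin-symmetric solutions when $p=0$ and $0<q<n=2$. The logarithmic Brunn--Minkowski inequality of \cite{BLYZ12} has recently been proved for origin-symmetric bodies in \cite{OAI26}, and for bodies with centroid at the origin by Liu--Sun--Xiong \cite{LSX26}. These results compare two solutions which are already known to be symmetric or centered. On the other hand, nonuniqueness was found by Milman \cite{Mil24} for $q=n$ and negative $p$, by Li--Liu--Lu \cite{LLL} for $p<0<q$, and by Xiong--Yang \cite{XY26} for $p=0$ and $q>n$. Novaga--Stancu \cite{NS26} obtained many solutions for $(p,q)=(0,2)$ and certain planar data which are not even.

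This paper treats the anisotropic form of Firey's question: \emph{if $f$ is even, is the solution unique among all convex bodies?} For $n=q=2$ and $p=0$ the answer is yes, by Gage \cite{Gag93}. Our main result is the following classification.

\begin{thm}\label{Thm1.2}
Let $n\ge2$ and $p<q$, and let $f$ range over the positive smooth even functions on $\Sn$.
\begin{enumerate}
\item[Case (1)] $q<n$.
\begin{enumerate}
\item[Subcase $1^\circ$] If $p\ge1$, then for every $f$, Eq.(\ref{1.1}) has at most one solution, and it is even.
\item[Subcase $2^\circ$] If $p<1$, then for some $f$, Eq.(\ref{1.1}) has a solution which is not even.
\end{enumerate}
\item[Case (2)] $q=n$.
\begin{enumerate}
\item[Subcase $1^\circ$] If $p>1$, then for every $f$, Eq.(\ref{1.1}) has at most one solution, and it is even.
\item[Subcase $2^\circ$] If $p<0$, then for some $f$, Eq.(\ref{1.1}) has two even solutions.
\end{enumerate}
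\item[Case (3)] $q>n$.
\begin{enumerate}
\item[Subcase $1^\circ$] If $p>1$, then for some $f$, Eq.(\ref{1.1}) has a solution which is not even.
\item[Subcase $2^\circ$] If $p\le0$, then for some $f$, Eq.(\ref{1.1}) has two even solutions.
\end{enumerate}
\end{enumerate}
\end{thm}

If $h$ is a solution which is not even, then $h(-\,\cdot)$ is a second solution. Hence, outside the half-strip $0\le p\le1$, $q\ge n$, uniqueness for all even data holds precisely when $q<p$, or $1\le p<q\le n$, or (up to scaling) $p=q$. See Figure \ref{fig-1}.

\begin{rem}
Case (1) and Case (3) $1^\circ$ are the new statements. Case (2) $1^\circ$ is due to Lutwak \cite{Lut93}. Nonuniqueness in the ranges of Case (2) $2^\circ$ and Case (3) $2^\circ$ is known from \cite{Mil24,LLL,XY26}. We include these cases because our method gives them with little extra work.
\end{rem}

\begin{rem}
For the dual Minkowski problem ($p=0$), uniqueness with even data fails for \emph{every} $q>0$ other than $q=n$. In particular Gage's theorem does not extend to any $q\ne2$ near $2$, although Theorem \ref{Thm1.1} gives uniqueness for $f=1$ and $1\le q\le2$.
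\end{rem}

\begin{rem}
Theorem \ref{Thm1.2} does not cover the whole $(p,q)$-plane. We do not decide the segment $q=n\ge3$, $0\le p<1$, which contains the anisotropic Firey problem for the Gauss curvature flow. Nor do we decide the region $q>n$, $0<p\le1$.
\end{rem}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[red!25] (-2,-2)--(5,5)--(-2,5)--cycle;
\fill[blue!15] (-2,-2)--(5,5)--(5,-2)--cycle;
\fill[blue!55] (1,1)--(3,3)--(1,3)--cycle;
\fill[yellow!60] (0,3) rectangle (1,5);
\draw[->](-2,0)--(5.3,0) node[right]{$p$};
\draw[->](0,-2)--(0,5.3) node[above]{$q$};
\draw[densely dashed](-2,3)--(5,3) node[right]{$q=n$};
\draw[densely dashed](1,5)--(1,-2) node[below]{$p=1$};
\end{tikzpicture}
\caption{Eq.(\ref{1.1}) with even data. Light blue: uniqueness by the maximum principle. Dark blue: uniqueness by Theorem \ref{Thm1.2}. Red: nonuniqueness. Yellow: the excluded half-strip.}
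\label{fig-1}
\end{figure}

The uniqueness statement holds for arbitrary measures and arbitrary symmetries. For a convex body $K$ containing the origin, with Gauss map $\nu_K$, put
\[
S_{(q)}(K,\omega)=\int_{\nu_K^{-1}(\omega)}|x|^{q-n}\,d\Hn(x),\qquad\omega\subset\Sn .
\]
Given $p\ge1$ and a finite Borel measure $\mu$ on $\Sn$, we call $K$ a \emph{weak solution} for $\mu$ if
\begin{equation}\label{1.2}
dS_{(q)}(K,\cdot)=h_K^{p-1}\,d\mu .
\end{equation}
The origin may lie on $\partial K$, as in the existence theory of B\"or\"oczky--Fodor \cite{BF19}.

\begin{thm}\label{Thm1.3}
Let $1\le p<q\le n$ and $(p,q)\ne(1,n)$. Let $K$ be a weak solution for $\mu$, and let $\Gamma$ be the group of all $\gamma\in O(n)$ which preserve $\mu$.
\begin{enumerate}
\item[(i)] $\gamma K=K$ for every $\gamma\in\Gamma$.
\item[(ii)] If $\Gamma$ fixes no nonzero vector, then the origin is interior to $K$, and $K$ is the only weak solution for $\mu$.
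\end{enumerate}
\end{thm}

Taking $\Gamma=O(n)$ recovers the isotropic result of \cite{CL21} and extends it to $p=1$. Part (i) holds for every decreasing radial weight, in particular for the $L_p$ Gaussian Minkowski problem with $p\ge1$; see Theorem \ref{Thm2.2}.

In the plane we also find the exact range of symmetry on the line $q=n$. Together with Case (1), this settles the symmetry question for all $p<q\le2$.

\begin{thm}\label{Thm1.4}
Let $n=q=2$ and $p<1$. Every solution of Eq.(\ref{1.1}) is even, for every positive smooth even $f$, if and only if $p\ge-2$.
\end{thm}

The paper is organized as follows. In section \ref{sec:2}, we show that solutions inherit the symmetries of the data. In section \ref{sec:3}, we compare two invariant solutions. In section \ref{sec:4}, we linearize Eq.(\ref{1.1}) at bodies of revolution. In section \ref{sec:5}, we find the limits of the eigenvalues at double cones and cylinders. In section \ref{sec:6}, we construct solutions by bifurcation. In section \ref{sec:7}, we prove Theorems \ref{Thm1.2}, \ref{Thm1.3} and \ref{Thm1.4}.

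\section{Invariance}\label{sec:2}

Let $B$ be the closed unit ball and $V$ the volume. For a convex body $K$ containing the origin, write $K_r=K\cap rB$. Given a continuous nonincreasing function $\psi:(0,\infty)\to(0,\infty)$, define
\[
S_\psi(K,\omega)=\int_{\nu_K^{-1}(\omega)}\psi(|x|)\,d\Hn(x).
\]
We use two classical facts from \cite{Sch14}.
\begin{enumerate}
\item[(a)] (Minkowski's first inequality.) If $V(M)=V(N)$, then $\int_{\partial M}(h_N-h_M)(\nu_M)\,d\Hn\ge0$. Equality holds only if $N$ is a translate of $M$.
\item[(b)] A convex body is the intersection of its supporting half-spaces with normals in the support of its surface area measure.
\end{enumerate}

The point of the next lemma is that $K$ and $\gamma K$ have intersections of equal volume with \emph{every} ball about the origin. Intersections with balls were also used by Saroglou \cite{Sar22}, together with Steiner symmetrization, for an isotropic problem.

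\begin{lem}\label{Lem2.1}
Let $0\in K$, let $S_\psi(K,\cdot)$ be finite, and let $L=\gamma K$ with $\gamma\in O(n)$. Then
\begin{equation}\label{2.1}
\int_{\Sn}(h_L-h_K)\,dS_\psi(K,\cdot)\ge0.
\end{equation}
If $\psi$ is strictly decreasing, equality holds only if $L=K$.
\end{lem}

\begin{proof}
Let $R=\max_K|x|=\max_L|x|$. For $r>0$ set
\[
E(r)=\int_{\partial K\cap\{|x|<r\}}(h_L-h_K)(\nu_K)\,d\Hn .
\]
The boundary of $K_r$ is the disjoint union of $\partial K\cap\{|x|<r\}$ and $K\cap\partial(rB)$. Almost everywhere on the first part, the normal is $\nu_K$, and there $h_{K_r}(\nu_K)=h_K(\nu_K)$ and $h_{L_r}(\nu_K)\le h_L(\nu_K)$. Almost everywhere on the second part, the normal is $x/r$, and there $h_{K_r}(x/r)=r$. Therefore
\begin{equation}\label{2.2}
E(r)\ge\int_{\partial K_r}(h_{L_r}-h_{K_r})(\nu_{K_r})\,d\Hn+\int_{K\cap\partial(rB)}\big(r-h_{L_r}(x/r)\big)\,d\Hn .
\end{equation}
Since $L_r=\gamma K_r$, the first term is nonnegative by (a). Since $L_r\subset rB$, so is the second. Thus $E(r)\ge0$.

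Suppose that $E(r)=0$ for some $r<R$. Then $L_r=K_r+z$ for some $z$, and $h_{L_r}(x/r)=r$ almost everywhere on $K\cap\partial(rB)$. So $\langle z,x\rangle=0$ almost everywhere on this set. The interior of $K$ is connected and contains points of norm less than $r$ and greater than $r$. Hence the set contains a nonempty open subset of the sphere, and $z=0$. Consequently, if $L\ne K$, then $E(r)>0$ for all $r<R$ sufficiently close to $R$.

Let $\sigma$ be the nonnegative Stieltjes measure $-d\psi$. For $0<|x|\le R$ we have $\psi(|x|)=\psi(2R)+\sigma((|x|,2R))$. By Fubini's theorem the left side of (\ref{2.1}) equals
\[
\psi(2R)E(2R)+\int_0^{2R}E(r)\,d\sigma(r)\ge0 .
\]
If $\psi$ is strictly decreasing, then $\sigma$ charges every interval, so the inequality is strict when $L\ne K$.
\end{proof}

\begin{thm}\label{Thm2.2}
Let $\psi$ be as above, let $G:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, and suppose that at least one of them is strictly monotone. Let $\mu$ be a finite Borel measure on $\Sn$, and let $K$ be a convex body with $0\in K$ and
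\[
dS_\psi(K,\cdot)=G(h_K)\,d\mu .
\]
Then $\gamma K=K$ for every $\gamma\in O(n)$ which preserves $\mu$.
\end{thm}

\begin{proof}
The body $L=\gamma K$ satisfies $dS_\psi(L,\cdot)=G(h_L)\,d\mu$. Apply Lemma \ref{Lem2.1} to $(K,\gamma)$ and to $(L,\gamma^{-1})$:
\[
\int(h_L-h_K)G(h_K)\,d\mu\ge0,\qquad\int(h_K-h_L)G(h_L)\,d\mu\ge0 .
\]
The sum of the left sides is $-\int(h_L-h_K)(G(h_L)-G(h_K))\,d\mu\le0$. So all three integrals vanish.

If $\psi$ is strictly decreasing, Lemma \ref{Lem2.1} gives $L=K$. If $G$ is strictly increasing, then $h_L=h_K$ $\mu$-almost everywhere. As $\psi>0$, the surface area measure of $K$ is absolutely continuous with respect to $\mu$. Hence $h_L=h_K$ on its support, and $L\subset K$ by (b). The volumes agree, so $L=K$.
\end{proof}

\section{Uniqueness of invariant solutions}\label{sec:3}

In this section $0<q\le n$, and all bodies contain the origin in their interiors. The dual curvature measure and its total mass are
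\[
d\widetilde C_q(K,\cdot)=\frac1nh_K\,dS_{(q)}(K,\cdot),\qquad\widetilde V_q(K)=\frac qn\int_K|x|^{q-n}\,dx .
\]
For $0\le\lambda\le1$ let
\[
K^{1-\lambda}L^\lambda=\{x:\ \langle x,u\rangle\le h_K(u)^{1-\lambda}h_L(u)^\lambda\ \text{for all}\ u\in\Sn\}.
\]
The variational formula of \cite{HLYZ16} reads
\begin{equation}\label{3.1}
\frac{d}{d\lambda}\Big|_{\lambda=0^+}\widetilde V_q(K^{1-\lambda}L^\lambda)=q\int\log\frac{h_L}{h_K}\,d\widetilde C_q(K,\cdot).
\end{equation}
We need the following theorem. It is proved in \cite{OAI26} for origin-symmetric bodies, which suffices for Theorem \ref{Thm1.2}, and in \cite{LSX26} in general. It is used only in this section.

\begin{thm}[\cite{OAI26,LSX26}]\label{Thm3.1}
If $K$ and $L$ are convex bodies with centroids at the origin, then $V(K^{1-\lambda}L^\lambda)\ge V(K)^{1-\lambda}V(L)^\lambda$ for $0\le\lambda\le1$.
\end{thm}

The passage from $V$ to $\widetilde V_q$ below is a known device; see \cite{LLS26} for a general form in the origin-symmetric case.

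\begin{prop}\label{Prop3.2}
Let $p>0$, $0<q\le n$ and $p\ne q$. Let $\Gamma\subset O(n)$ be a group which fixes no nonzero vector. If $K$ and $L$ are $\Gamma$-invariant and
\[
h_K^{-p}\,d\widetilde C_q(K,\cdot)=h_L^{-p}\,d\widetilde C_q(L,\cdot),
\]
then $K=L$.
\end{prop}

\begin{proof}
We first show that $M=K^{1-\lambda}L^\lambda$ satisfies
\begin{equation}\label{3.2}
\widetilde V_q(M)\ge\widetilde V_q(K)^{1-\lambda}\widetilde V_q(L)^\lambda .
\end{equation}
The centroid of a $\Gamma$-invariant body is fixed by $\Gamma$, so it is the origin. For $q=n$, (\ref{3.2}) is therefore Theorem \ref{Thm3.1}. For $q<n$, put $F_K(s)=e^{(q-n)s}V(K_{e^s})$. Then
\[
\int_{\mathbb R}F_K(s)\,ds=\frac{n}{q(n-q)}\widetilde V_q(K).
\]
The bodies $K_{e^s}$ and $L_{e^t}$ are $\Gamma$-invariant, and their logarithmic combination is contained in $M\cap e^{(1-\lambda)s+\lambda t}B$. Theorem \ref{Thm3.1} gives
\[
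F_M((1-\lambda)s+\lambda t)\ge F_K(s)^{1-\lambda}F_L(t)^\lambda ,
\]
and (\ref{3.2}) follows from the Pr\'ekopa--Leindler inequality.

Let $P=\widetilde C_q(K,\cdot)/\widetilde V_q(K)$ and $\delta=\log(\widetilde V_q(L)/\widetilde V_q(K))$. By the hypothesis, Jensen's inequality, (\ref{3.1}) and (\ref{3.2}),
\[
\delta=\log\int\Big(\frac{h_L}{h_K}\Big)^pdP\ge p\int\log\frac{h_L}{h_K}\,dP\ge\frac pq\,\delta .
\]
Exchanging $K$ and $L$ gives $\delta\le\frac pq\delta$. Since $p\ne q$, we get $\delta=0$, and equality holds in Jensen's inequality. Thus $h_L=h_K$ $P$-almost everywhere, and $L\subset K$ by (b). In the same way $K\subset L$.
\end{proof}

\section{The linearized operator}\label{sec:4}

From now on $q$ is any real number. Write $b_{ij}=\nabla_{ij}h+h\delta_{ij}$, let $(b^{ij})$ be the inverse matrix, and put
\[
\varrho=(h^2+|\nabla h|^2)^{\frac12},\qquad\mathcal F(h)=\log\big(h^{1-p}\varrho^{q-n}\det b\big).
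\]
Replacing $h$ by $h(1+\varepsilon\phi)$ and differentiating at $\varepsilon=0$ gives $\mathcal L_h\phi+(q-p)\phi$, where
\[
\mathcal L_h\phi=hb^{ij}\phi_{ij}+2b^{ij}h_i\phi_j+(q-n)\frac{h\langle\nabla h,\nabla\phi\rangle}{\varrho^2}.
\]
The cofactor matrix of $b$ is divergence free, and $\varrho\varrho_i=b_{ik}h_k$. Hence
\begin{equation}\label{4.1}
\mathcal L_h\phi=\frac1w\nabla_i\big(whb^{ij}\phi_j\big),\qquad w=h\varrho^{q-n}\det b .
\end{equation}
So $\mathcal L_h$ is self-adjoint with respect to $w\,du$, and it does not depend on $p$.

A function on $\Sn$ is \emph{zonal} if it depends only on $\theta=\arccos u_n$. Let $\mathcal Z$ be the convex set of positive smooth even zonal functions with $b>0$. We identify its elements with the corresponding bodies. Every origin-symmetric convex body of revolution about the $x_n$-axis is a Hausdorff limit of elements of $\mathcal Z$: convolve its support function with a smooth zonal kernel and add a small constant.

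Let $K$ be any such body of revolution. Consider its profile curve in the quadrant $x,z\ge0$, where $x$ is the distance to the axis and $z$ is the height. Let $s$ be the arclength from the pole. For almost every $\theta\in[0,\frac\pi2]$ there is exactly one point $(x,z)$ with normal angle $\theta$, and $\varrho^2=x^2+z^2$ there. Define
\[
a_K(\theta)=h^2\varrho^{q-n}x^{n-2}.
\]
Let $m_K$ be the image on $[0,\frac\pi2]$ of the measure $h\varrho^{q-n}x^{n-2}\,ds$ under the normal angle, and let $M_K(\theta)=m_K([0,\theta])$.

For $K\in\mathcal Z$ the principal radii are $ds/d\theta$ and, with multiplicity $n-2$, $x/\sin\theta$. By (\ref{4.1}), the lowest eigenvalue of $-\mathcal L_h$ on odd zonal functions, and its lowest positive eigenvalue on even zonal functions, are
\begin{equation}\label{4.2}
\lambda^-(K)=\inf_{\phi(\pi/2)=0}\frac{\int_0^{\pi/2}a_K\phi'^2\,d\theta}{\int\phi^2\,dm_K},\qquad
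\lambda^+(K)=\inf_{\int\phi\,dm_K=0}\frac{\int_0^{\pi/2}a_K\phi'^2\,d\theta}{\int\phi^2\,dm_K}.
\end{equation}
Here $\phi$ ranges over nonzero Lipschitz functions. Every eigenvalue on zonal functions is simple. Indeed, for two eigenfunctions with the same eigenvalue, $a_K(\phi_1\phi_2'-\phi_2\phi_1')$ is constant and vanishes at $\theta=0$.

\begin{lem}\label{Lem4.1}
For $K\in\mathcal Z$ and $0<\theta_1<\frac\pi2$,
\begin{align}
\frac1{\lambda^-(K)}&\le\int_0^{\pi/2}\frac{M_K}{a_K}\,d\theta,\label{4.3}\\
\frac1{\lambda^+(K)}&\le\int_0^{\theta_1}\frac{M_K}{a_K}\,d\theta+\int_{\theta_1}^{\pi/2}\frac{M_K(\pi/2)-M_K}{a_K}\,d\theta.\label{4.4}
\end{align}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, for any $\theta_1\in(0,\frac\pi2]$,
\[
(\phi(\theta)-\phi(\theta_1))^2\le\Big|\int_\theta^{\theta_1}\frac{d\tau}{a_K(\tau)}\Big|\int_0^{\pi/2}a_K\phi'^2\,d\tau .
\]
Integrate against $m_K$ and apply Fubini's theorem. The choice $\theta_1=\frac\pi2$ gives (\ref{4.3}). For (\ref{4.4}), note that $\int\phi^2dm_K\le\int(\phi-\phi(\theta_1))^2dm_K$ when $\int\phi\,dm_K=0$.
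\end{proof}

\section{Asymptotic behaviors of the eigenvalues}\label{sec:5}

Suppose that $K_j\in\mathcal Z$ converge to a convex body $K$. We record three facts.

First, $a_{K_j}\to a_K$ boundedly and almost everywhere, because gradients of support functions converge wherever the limit is differentiable.

Second, $m_{K_j}\to m_K$ weakly. Indeed, $m_K$ is a fixed multiple of the image of $\widetilde C_q(K,\cdot)$ under $u\mapsto\arccos|u_n|$, and dual curvature measures are weakly continuous \cite{HLYZ16}.

Third, $h$ and $\varrho$ are uniformly bounded above and below, and $x$ is nondecreasing in $\theta$. Hence
\begin{equation}\label{5.1}
\frac{M_{K_j}(\theta)}{a_{K_j}(\theta)}\le Cs_j(\theta)\le C',
\end{equation}
where $s_j(\theta)$ is the length of the profile of $K_j$ between the normal angles $0$ and $\theta$.

\subsection{Double cones}

For $H>0$ let $D_H$ be the double cone with profile $z=H(1-x)$, $0\le x\le1$. Define
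\begin{equation}\label{5.2}
T(H)=\int_0^1\big(x^2+H^2(1-x)^2\big)^{\frac{q-n}2}x^{n-2}\,dx .
\end{equation}

\begin{lem}\label{Lem5.1}
If $K_j\in\mathcal Z$ and $K_j\to D_H$, then $\lambda^-(K_j)\to1/T(H)$ and $\lambda^+(K_j)\to\infty$.
\end{lem}

\begin{proof}
The profile of $D_H$ has normal angle $\theta_0=\arctan H$, and $h\,ds=H\,dx$ along it. So $m_{D_H}$ is an atom of mass $HT(H)$ at $\theta_0$. For $\theta>\theta_0$ the boundary point is $(1,0)$, and $a_{D_H}(\theta)=\sin^2\theta$. For $\theta<\theta_0$ the boundary point is the apex, so $s_j(\theta)\to0$. By (\ref{5.1}) and dominated convergence,
\begin{equation}\label{5.3}
\int_0^{\theta_1}\frac{M_{K_j}}{a_{K_j}}\,d\theta\to HT(H)(\cot\theta_0-\cot\theta_1),\qquad\theta_0<\theta_1\le\frac\pi2 .
\end{equation}
Taking $\theta_1=\frac\pi2$ and using (\ref{4.3}), we get $\liminf\lambda^-(K_j)\ge1/T(H)$.

For the reverse inequality, insert $\phi=\min\{\cot\theta,\cot\theta_0\}$ in (\ref{4.2}). The numerator tends to $\cot\theta_0=1/H$, and the denominator tends to $T(H)/H$. This proves the first claim.

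Now fix $\theta_1\in(\theta_0,\frac\pi2)$. On $[\theta_1,\frac\pi2]$ we have $x\ge\frac12$ for large $j$, so $a_{K_j}$ is uniformly positive there. Also $m_{K_j}([\theta_1,\frac\pi2])\to0$. Hence the last integral in (\ref{4.4}) tends to $0$, and $\limsup1/\lambda^+(K_j)$ is at most the right side of (\ref{5.3}). Let $\theta_1\to\theta_0$.
\end{proof}

\begin{lem}\label{Lem5.2}
The function $T$ has the limiting values
\[
\lim_{H\to0}T(H)=\begin{cases}\frac1{q-1},&q>1,\\ \infty,&q\le1,\end{cases}
\qquad
\lim_{H\to\infty}T(H)=\begin{cases}0,&q<n,\\ \infty,&q>n.\end{cases}
\]
\end{lem}

\begin{proof}
The integrand in (\ref{5.2}) is monotone in $H$, and it is integrable for $H=1$. It tends to $x^{q-2}$ as $H\to0$. As $H\to\infty$ it tends to $0$ if $q<n$ and to $\infty$ if $q>n$. Monotone and dominated convergence give the result.
\end{proof}

\subsection{The cylinder}

Let $Q$ be the cylinder $\{x\le1,\ |z|\le1\}$.

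\begin{lem}\label{Lem5.3}
Let $q\ge n$. If $K_j\in\mathcal Z$ and $K_j\to Q$, then $\limsup\lambda^+(K_j)\le q$. The inequality is strict if $q>n$.
\end{lem}

\begin{proof}
Consider
\[
J(\xi,\eta)=\int_0^\xi\!\!\int_0^\eta(x^2+z^2)^{\frac{q-n}2}x^{n-2}\,dz\,dx,
\]
which is homogeneous of degree $q$. All values below are taken at $(1,1)$. The measure $m_Q$ has an atom of mass $J_\eta$ at $0$ and an atom of mass $J_\xi$ at $\frac\pi2$. On $(0,\frac\pi2)$ we have $h=\sin\theta+\cos\theta$ and $a_Q=J_{\xi\eta}h^2$.

The function $\phi=\sin\theta/(\sin\theta+\cos\theta)$ increases from $0$ to $1$, and $\phi'=h^{-2}$. So $\int a_Q\phi'^2=J_{\xi\eta}$. Insert $\phi$, minus its mean with respect to $m_{K_j}$, in (\ref{4.2}). This gives
\[
\limsup\lambda^+(K_j)\le J_{\xi\eta}\,\frac{J_\xi+J_\eta}{J_\xi J_\eta}=q\,\frac{JJ_{\xi\eta}}{J_\xi J_\eta}.
\]
By homogeneity,
\[
\frac{JJ_{\xi\eta}-J_\xi J_\eta}{J^2}=-\frac{d^2}{dt^2}\Big|_{t=0}\log J(e^t,1),
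\]
where
\[
J(e^t,1)=e^{(n-1)t}\int_0^1\!\!\int_0^1(e^{2t}x^2+z^2)^{\frac{q-n}2}x^{n-2}\,dz\,dx .
\]
If $q=n$, the second derivative is zero. If $q>n$, the logarithm of the integrand has positive second derivative in $t$, and hence so does the logarithm of the integral.
\end{proof}

\section{Bifurcation}\label{sec:6}

We use the reduction of Crandall--Rabinowitz \cite{CR71}, with a change of sign in place of transversality. Eigenvalue estimates were used to prove nonuniqueness for $q=n$ in \cite{Mil24}. Since we are free to choose the even function $f$, only the odd part of the equation has to be solved in (i) below.

\begin{prop}\label{Prop6.1}
Let $h_0,h_1\in\mathcal Z$.
\begin{enumerate}
\item[(i)] If $\lambda^-(h_0)<q-p<\lambda^-(h_1)$, then for some positive smooth even $f$, Eq.(\ref{1.1}) has a solution which is not even.
\item[(ii)] If $\lambda^+(h_0)<q-p<\lambda^+(h_1)$, then for some positive smooth even $f$, Eq.(\ref{1.1}) has two even solutions.
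\end{enumerate}
\end{prop}

\begin{proof}
Let $h_t=(1-t)h_0+th_1\in\mathcal Z$. Let $X$ and $Y$ be the spaces of zonal functions of class $C^{2,1/2}$ and $C^{0,1/2}$, taken odd in (i) and even in (ii). For small $\phi\in X$ define
\[
\mathcal G(t,\phi)=\begin{cases}\frac12\big[\mathcal F(h_t(1+\phi))-\mathcal F(h_t(1-\phi))\big]&\text{in (i)},\\[2pt]
\mathcal F(h_t(1+\phi))-\mathcal F(h_t)&\text{in (ii)}.\end{cases}
\]
In (i) this is the odd part of $\mathcal F(h_t(1+\phi))$. In both cases $\mathcal G$ is a smooth map into $Y$, with
\[
\mathcal G(t,0)=0,\qquad D_\phi\mathcal G(t,0)=\mathcal L_{h_t}+q-p .
\]

Write $\lambda(t)=\lambda^-(h_t)$ in (i) and $\lambda(t)=\lambda^+(h_t)$ in (ii). This eigenvalue is simple and the coefficients of $\mathcal L_{h_t}$ are real analytic in $t$. So $\lambda(t)$ is real analytic, and locally it has an analytic family of eigenfunctions $\phi_t$. The function $q-p-\lambda(t)$ has opposite signs at $t=0$ and $t=1$. Its zeros are isolated, so it changes sign at some $t_*\in(0,1)$.

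Let $X'\subset X$ be the orthogonal complement of $\phi_{t_*}$ for the weight $w$ of $h_{t_*}$. Consider the following equation for $(\chi,\kappa)\in X'\times\mathbb R$:
\begin{equation}\label{6.1}
\varepsilon^{-1}\mathcal G\big(t,\varepsilon(\phi_t+\chi)\big)-\kappa\phi_t=0 .
\end{equation}
The left side extends smoothly to $\varepsilon=0$, where it equals $(\mathcal L_{h_t}+q-p)(\phi_t+\chi)-\kappa\phi_t$. Thus for $\varepsilon=0$ a solution is $\chi=0$, $\kappa=q-p-\lambda(t)$.

At $(t,\varepsilon)=(t_*,0)$ the derivative with respect to $(\chi,\kappa)$ is
\[
(\chi,\kappa)\mapsto(\mathcal L_{h_{t_*}}+q-p)\chi-\kappa\phi_{t_*}.
\]
By self-adjointness, simplicity and Schauder theory, it is an isomorphism from $X'\times\mathbb R$ onto $Y$. The implicit function theorem gives a continuous solution $(\chi,\kappa)(t,\varepsilon)$ of (\ref{6.1}) near $(t_*,0)$, with $\kappa(t,0)=q-p-\lambda(t)$.

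For small $\varepsilon\ne0$ the function $\kappa(\cdot,\varepsilon)$ still takes both signs, so it vanishes at some $t$ near $t_*$. Then $\phi=\varepsilon(\phi_t+\chi)$ is small and nonzero, and $\mathcal G(t,\phi)=0$. This is an elliptic equation for $\phi$ with smooth coefficients, so $\phi$ is smooth.

Put $h=h_t(1+\phi)$ and $f=e^{\mathcal F(h)}$. Then $h>0$, $\nabla^2h+hI>0$, and $f$ is positive, smooth and even. In (i), $h$ is not even. In (ii), $h$ and $h_t$ are distinct even solutions for $f$.
\end{proof}

\section{Proofs of Theorems \ref{Thm1.2}, \ref{Thm1.3} and \ref{Thm1.4}}\label{sec:7}

\subsection{Proof of Theorem \ref{Thm1.3}}

Apply Theorem \ref{Thm2.2} with $\psi(r)=r^{q-n}$ and $G(t)=t^{p-1}$. Since $(p,q)\ne(1,n)$, one of these is strictly monotone. This proves (i).

Suppose that $\Gamma$ fixes no nonzero vector. By (i), every weak solution is $\Gamma$-invariant. So its centroid is the origin, which is therefore an interior point. Then (\ref{1.2}) becomes $h_K^{-p}\,d\widetilde C_q(K,\cdot)=\frac1n\,d\mu$, and Proposition \ref{Prop3.2} gives (ii).
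\qed

\subsection{Proof of Theorem \ref{Thm1.2}}

A solution of Eq.(\ref{1.1}) is the support function of a weak solution for $d\mu=f\,du$, and this measure is preserved by $-I$. So Case (1) $1^\circ$ and Case (2) $1^\circ$ follow from Theorem \ref{Thm1.3}.

In Case (1) $2^\circ$ we have $q<n$ and $\max\{q-1,0\}<q-p<\infty$. In Case (3) $1^\circ$ we have $q>n$ and $0<q-p<q-1$. In both cases Lemma \ref{Lem5.2} provides $H_0,H_1>0$ with
\[
\frac1{T(H_0)}<q-p<\frac1{T(H_1)} .
\]
By Lemma \ref{Lem5.1}, elements of $\mathcal Z$ close enough to $D_{H_0}$ and $D_{H_1}$ satisfy the hypothesis of Proposition \ref{Prop6.1} (i).

In Case (2) $2^\circ$ we have $q=n$ and $q-p>q$. In Case (3) $2^\circ$ we have $q>n$ and $q-p\ge q$. In both cases Lemma \ref{Lem5.3} gives $h_0\in\mathcal Z$ with $\lambda^+(h_0)<q-p$, and Lemma \ref{Lem5.1} gives $h_1\in\mathcal Z$ with $\lambda^+(h_1)>q-p$. Proposition \ref{Prop6.1} (ii) completes the proof.
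\qed

\subsection{Proof of Theorem \ref{Thm1.4}}

Here Eq.(\ref{1.1}) is $h''+h=fh^{p-1}$, and even means $\pi$-periodic.

\emph{The case $-2\le p<1$.} Split a solution into its even and odd parts, $h=g+d$. Define $R>0$, $\epsilon$ and $D$ by
\[
R=g''+g,\qquad d''+d=\epsilon R,\qquad d=g\tanh D .
\]
Dividing the equation at $\theta$ by the equation at $\theta+\pi$ gives
\begin{equation}\label{7.1}
\epsilon=-\tanh\big((1-p)D\big).
\end{equation}
Suppose that $D\not\equiv0$, and put
\[
g_1(\theta)=\frac14\int_0^{2\pi}|\sin(\theta-\tau)|\,|\epsilon(\tau)|R(\tau)\,d\tau .
\]
Then $g_1$ is even and $g_1''+g_1=|\epsilon|R$. The same formula with $1$ in place of $|\epsilon|$ represents $g$. Since $(g_1+d)''+(g_1+d)=(|\epsilon|+\epsilon)R$ is nonnegative and not identically zero, $g_1+d$ is the support function of a planar convex body $A$.

Write $\mathcal A(v)=\frac12\int v(v''+v)\,d\theta$. By parity, $V(A)=\mathcal A(g_1)+\mathcal A(d)$, and $V(A-A)=4\mathcal A(g_1)$. The Rogers--Shephard inequality $V(A-A)\le6V(A)$ \cite{RS57} therefore gives
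\[
-3\mathcal A(d)\le\mathcal A(g_1).
\]
From $2|\epsilon(\theta)\epsilon(\tau)|\le\epsilon(\theta)^2+\epsilon(\tau)^2$ we get $2\mathcal A(g_1)\le\int g\epsilon^2R\,d\theta$. From (\ref{7.1}) we get $-2\mathcal A(d)=\int g|\epsilon|\tanh|D|\,R\,d\theta$. Hence
\[
\int_0^{2\pi}g|\epsilon|\,\big(3\tanh|D|-\tanh((1-p)|D|)\big)R\,d\theta\le0 .
\]
But $0<1-p\le3$ and $\tanh3t<3\tanh t$ for $t>0$. So the integrand is nonnegative, and positive where $D\ne0$. This contradiction shows that $h$ is even.

\emph{The case $p<-2$.} We repeat sections \ref{sec:4}--\ref{sec:6} in a smaller symmetry class. Take bodies and variations satisfying
\[
h(-\theta)=h(\theta)=h(\theta+\tfrac\pi3),\qquad\phi(-\theta)=\phi(\theta)=-\phi(\theta+\tfrac\pi3).
\]
Such $h$ are even and such $\phi$ are odd. The map $\mathcal G$ in the proof of Proposition \ref{Prop6.1} (i) takes this class of $\phi$ to functions with the same symmetries. The lowest eigenvalue $\lambda$ in the class is given by the first formula in (\ref{4.2}), with $a_K=h^2$ and with $\frac\pi6$ in place of $\frac\pi2$. The bound (\ref{4.3}) holds with the same replacement.

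Let the bodies converge to the regular hexagon of inradius $1$ with an edge normal at $\theta=0$. On $[0,\frac\pi6]$ the limit of $m_K$ is an atom of mass $\tan\frac\pi6$ at $0$. The support function of the hexagon there is $\bar h=\cos(\theta-\frac\pi6)/\cos\frac\pi6$. The test function $\phi(\theta)=\int_\theta^{\pi/6}\bar h^{-2}$ gives
\[
\limsup\lambda\le\Big(\tan\frac\pi6\int_0^{\pi/6}\bar h^{-2}\,d\theta\Big)^{-1}=\frac1{\sin^2\frac\pi6}=4<2-p .
\]
Next let the bodies converge to this hexagon rotated by $\frac\pi6$. Then $M_K\to0$ on $[0,\frac\pi6)$, and (\ref{4.3}) gives $\lambda\to\infty$. The proof of Proposition \ref{Prop6.1} (i) now yields a positive smooth even $f$ and a solution which is not even.
\qed

\end{document}
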